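\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Morse index for the H\'enon problem]{The Morse index for the H\'enon problem in the disc, without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formulas of Amadori and Gladiali for the Morse index of the least energy and nodal least energy radial solutions to the H\'enon problem in the disc, when the exponent $p$ is large. The proof works for any number of nodal zones. It uses one monotone energy and one explicit comparison function. The asymptotic profile of the solutions is not needed, and is recovered afterwards.
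\end{abstract}

{\bf Keywords:} H\'enon problem; radial nodal solutions; Morse index; Emden--Fowler transformation; Picone identity.

{\bf AMS Subject Classifications:} 35J91, 35B40, 35P15, 34C10.

\tableofcontents

\section{Introduction}

This paper concerns the radial solutions to
\begin{equation}\label{H}
\left\{\begin{array}{ll}
-\Delta u=|x|^{\alpha}|u|^{p-1}u \qquad & \text{in } B,\\
u=0 & \text{on } \partial B,
\end{array}\right.
\end{equation}
where $B$ is the unit disc, $\alpha\ge0$ is fixed and $p$ is large. The equation comes from H\'enon's model of stellar clusters \cite{H}, and for $\alpha=0$ it is the Lane--Emden equation. For each $m\ge1$ we write $u_p^m$ for a classical radial solution with exactly $m$ nodal zones. It exists and is unique up to sign (see \cite{IS}), although uniqueness plays no role below. In particular $u^1_p$ is the least energy radial solution and $u_p^2$ is the least energy nodal radial solution. The Morse index $\ind(u)$ is the largest dimension of a subspace of $H^1_0(B)$ on which
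\[
Q_u(\phi)=\int_B\left(|\nabla\phi|^2-p|x|^\alpha|u|^{p-1}\phi^2\right)dx
\]
is negative definite.

The index for large $p$ was computed by De Marchis, Ianni and Pacella \cite{DIP} for $\alpha=0$ and $m=2$, by Amadori and Gladiali \cite{AG1} for $\alpha\geq0$ and $m=1,2$, and by Amadori, De Marchis and Ianni \cite{ADI} for every $m$. The proofs in \cite{AG1,ADI}, which are the closest works to this one, have three layers. The first is the description of $u^m_p$ as a tower of Liouville bubbles, taken from \cite{AdG,GGP,IS}. The second is the theory of a singular eigenvalue problem \cite{GGN,AG2,AG3}. The third is a compactness analysis of the rescaled eigenfunctions, which requires the spectra of the limit problems and estimates between the bubbles. Our aim is to reach the same formulas with none of these layers, using only elementary facts on ordinary differential equations.

The formulas involve the numbers $\kappa_j$ defined by
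\begin{equation}\label{kappa}
\kappa_1=1,\qquad (\kappa_{j+1}-1)\,e^{-\frac1{\kappa_{j+1}-1}}=(\kappa_j+1)\,e^{\frac1{\kappa_j+1}},\qquad \kappa_{j+1}>1 .
\end{equation}
Since $t\mapsto te^{-1/t}$ is an increasing bijection of $(0,\infty)$ lying below the identity, they are well defined and $\kappa_{j+1}>\kappa_j+2$. This recursion is due to Ianni and Salda\~na \cite{IS}, in whose notation $\kappa_j=\theta_{j-1}/2$. The number $\bar t=e^{-1/(\kappa_2-1)}$ is the root of $2\sqrt e\log t+t=0$, and
\[
\kappa:=\kappa_2=1+2\sqrt e/\bar t\approx5.1869 .
\]

\medskip

The paper is organized as follows. In Section \ref{sec:2} we turn \eqref{H} into an autonomous oscillator and show that its energy at the $j$-th turning point tends to $1+\kappa_j^2$. In Section \ref{sec:3} we deduce the main result, in which $\lceil\cdot\rceil$ is the ceiling function.

\begin{theorem}\label{main}
Fix $\alpha\ge0$ and $m\ge1$, and let $R$ be the number of indices $j\in\{2,\dots,m\}$ for which $\frac{2+\alpha}2\kappa_j$ is an integer. There is $p^\star=p^\star(\alpha,m)$ such that for $p>p^\star$
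\[
0\le \ind(u_p^m)-\sum_{j=1}^m\left(2\left\lceil\frac{2+\alpha}{2}\kappa_j\right\rceil-1\right)\le 2R .
\]
\end{theorem}

This is the formula of \cite{ADI}. Taking $m=1$ and $m=2$ gives Theorems 1.3 and 1.4 of \cite{AG1}, including the same two-sided bound at the exceptional values of $\alpha$.

\begin{corollary}\label{cor}
Fix $\alpha\ge0$. For all sufficiently large $p$ one has
\[
\ind(u_p^1)=1+2\left\lceil\frac\alpha2\right\rceil .
\]
If $\alpha$ is not of the form $2(\frac n\kappa-1)$ with $n$ an integer, then for all sufficiently large $p$
\[
\ind(u_p^2)=2\left\lceil\frac{2+\alpha}2\kappa\right\rceil+2\left\lceil\frac\alpha2\right\rceil .
\]
If it is of that form, then for all sufficiently large $p$
\[
(2+\alpha)\kappa+2\left\lceil\frac\alpha2\right\rceil\le\ind(u_p^2)\le(2+\alpha)\kappa+2\left\lceil\frac\alpha2\right\rceil+2 .
\]
\end{corollary}

Two observations make the proof short. First, when the position of the oscillator is used as the independent variable, its energy solves a first order equation with a \emph{regular} limit as $p\to\infty$. This yields \eqref{kappa} without any matching of bubbles. Second, a multiple $g$ of $|x|^{1+\alpha/2}|u|^{(p-1)/2}$ solves the linearized equation up to a uniformly small error in each nodal zone, with the energy level in the role of the eigenvalue. For a small constant $c>0$, the function $g-c$ then gives the lower bound on the index and $g+c$ gives the upper bound.

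The remaining tools are classical: the Emden--Fowler variables and their Lyapunov function \cite{F}, Picone's identity \cite{P}, and the solutions of the linearized equation generated by dilations and translations, which are standard in this subject (see \cite{AG3}). The reduction to $\alpha=0$ contained in our change of variables is that of \cite{GGN}. Test functions similar to $g$, namely $|x|^ku^{(p+1)/2}$, were recently used by Du \cite{D} to bound the index of positive solutions from below.

Section \ref{sec:4} is not needed for Theorem \ref{main}. There we recover the known asymptotic profile, and with it the definition of $\kappa$ used in \cite{AG1}. Let $0=\sigma_1<r_1<\sigma_2<\dots<\sigma_m<r_m=1$ be the critical and nodal radii of $u=u_p^m$, and set $\omega=\frac{2+\alpha}2$,
\[
\mu_j=|u(\sigma_j)|,\qquad \rho_j=(p\mu_j^{p-1})^{-\frac1{2\omega}},\qquad \widetilde u_j(x)=p\,\frac{u(\rho_jx)-u(\sigma_j)}{u(\sigma_j)} .
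\]

\begin{theorem}\label{profile}
As $p\to\infty$, for $j=1,\dots,m$,
\begin{equation}\label{limits}
\left(\frac{\sigma_j}{\rho_j}\right)^{2\omega}\to2\omega^2(\kappa_j^2-1),\qquad
\log\mu_j\to\sum_{i=j}^m\frac1{\kappa_i+1}+\sum_{i=j+1}^m\frac1{\kappa_i-1}.
\end{equation}
Moreover $\rho_j\to0$, $r_j/\rho_j\to\infty$, $r_{j-1}/\rho_j\to0$ for $j\ge2$, and
\[
\widetilde u_j\to Z_j(x)=\log\frac{8\omega^2\kappa_j^2\,\delta_j\,|x|^{2\omega(\kappa_j-1)}}{(\delta_j+|x|^{2\omega\kappa_j})^2}.
\]
For $j=1$ the convergence is in $C^1_{\rm loc}(\R^2)$ and $\delta_1=8\omega^2$. For $j\ge2$ it is in $C^1_{\rm loc}(\R^2\setminus\{0\})$ and $\delta_j=\frac{\kappa_j+1}{\kappa_j-1}\left(2\omega^2(\kappa_j^2-1)\right)^{\kappa_j}$.
\end{theorem}

In \cite{AG1} the constant in the index formula is introduced as $\sqrt{(2+\ell^2)/2}$, where $\ell=\lim\sigma_2/\rho_2$ for $\alpha=0$. By \eqref{limits} this number is $\kappa_2$.

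\section{Connections with an autonomous oscillator}\label{sec:2}

From now on $u=u_p^m$, $\omega=\frac{2+\alpha}2$ and $q=\frac{p-1}2>2$. Limits are taken as $p\to\infty$, and $C$ denotes positive constants depending only on $m$. For $r=|x|\in(0,1]$ put
\begin{equation}\label{change}
s=\frac\omega q\log r,\qquad v(s)=b\,u(r),\qquad w(s)=e^sv(s),\qquad\text{where } b^{2q}=\frac q{\omega^2}.
\end{equation}
On $(-\infty,0]$ these functions solve
\begin{align}
&v''+qe^{2qs}|v|^{2q}v=0,\label{eq:v}\\
&w''-2w'+w+q|w|^{2q}w=0.\label{eq:w}
\end{align}
As $s\to-\infty$, $v$ has a finite limit $v_0$ and $v',w,w'\to0$.

Let $z_1<\dots<z_m=0$ be the zeros of $v$, which are simple. Put $z_0=-\infty$ and $I_j=(z_{j-1},z_j)$. By \eqref{eq:v}, $|v|$ is strictly concave on each $I_j$. Hence $v$ has no critical point in $I_1$, where $|v|$ decreases, and exactly one, $\tau_j$, in $I_j$ for $j\ge2$. We choose the sign of $u$ so that $v_0>0$. The function $\log|w|=s+\log|v|$ is also strictly concave on $I_j$, and it tends to $-\infty$ at both ends. So $w$ has exactly one critical point $s_j$ in $I_j$, and we set
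\[
a_j=|w(s_j)|=\max_{I_j}|w| .
\]
The energy of \eqref{eq:w} is
\begin{equation}\label{energy}
E=w'^2+w^2+\frac q{q+1}|w|^{2q+2},\qquad\text{with}\qquad E'=4w'^2,\quad E(-\infty)=0 .
\end{equation}

For large $q$ one may picture $w$ as a particle that follows the linear equation $w''-2w'+w=0$ and bounces elastically between two walls at $w=\pm1$. In this picture $\kappa_j$ is the speed of the $j$-th impact. The precise statement is the following.

\begin{proposition}\label{prop:levels}
For $j=1,\dots,m$ we have $a_j\to1$ and $E(s_j)\to1+\kappa_j^2$.
\end{proposition}

We begin with the a priori bounds.

\begin{lemma}\label{lem:bounds}
We have $a_1\le\dots\le a_m$. The functions $|w|^q$, $w'$ and $E$ are bounded by $C$ in absolute value, and
\begin{equation}\label{lip}
|E(s)-E(s_j)|\le C\,(a_j-|w(s)|)\qquad\text{for } s\in I_j .
\end{equation}
\end{lemma}

\begin{proof}
The $a_j$ increase because $E(s_j)=a_j^2+\frac q{q+1}a_j^{2q+2}$ does. By \eqref{energy}, $(\sqrt E)'=2w'^2/\sqrt E\le2|w'|$, so that
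\[
\sqrt E\le2\int_{-\infty}^0|w'|\,ds=4(a_1+\dots+a_m)\le4ma_m .
\]
At $s_m$ this gives $\frac12a_m^{2q+2}\le16m^2a_m^2$, that is $a_m^{2q}\le32m^2$. The three bounds follow. Finally $|E'|\le C|w'|$, and $w$ is monotone on each side of $s_j$ in $I_j$, which gives \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:levels}]
\emph{Step 1: the first level.} Let $\tau_1=-\log v_0$ and $\xi=e^{s-\tau_1}=v_0e^s$. On $I_1$ we have $0<v\le v_0$, so two integrations of \eqref{eq:v} give
\[
0\le-\frac{v'}{v_0}\le\frac{\xi^{2q}}2,\qquad 0\le1-\frac v{v_0}\le\frac{\xi^{2q}}{4q}.
\]
Since $v(z_1)=0$, the second estimate forces $\tau_1<z_1$. It also gives $a_1\ge w(\tau_1)\ge1-\frac1{4q}$. Together with Lemma \ref{lem:bounds}, this shows that $w(\tau_1)\to1$ and $a_j\to1$ for every $j$. For $s\le\tau_1$ the derivative $w'=\xi(v+v')/v_0$ lies between $\xi(1-\xi^{2q})$ and $\xi$. Therefore
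\[
E(\tau_1)=4\int_{-\infty}^{\tau_1}w'^2\,ds\to4\int_0^1\xi\,d\xi=2,
\]
and $E(s_1)\to2=1+\kappa_1^2$ by \eqref{lip}.

\emph{Step 2: from one level to the next.} Suppose that $j<m$ and $E(s_j)\to1+\kappa_j^2$. Up to replacing $w$ by $-w$, the function $w$ increases from $-a_j$ to $a_{j+1}$ on $[s_j,s_{j+1}]$. There we can write $E=F(w)$, and \eqref{energy} becomes
\begin{equation}\label{eq:F}
F'(y)=4\sqrt{F(y)-y^2-\tfrac q{q+1}|y|^{2q+2}},\qquad -a_j<y<a_{j+1}.
\end{equation}
Extend $F$ by constants outside this interval. By Lemma \ref{lem:bounds} the functions $F$ are uniformly bounded and uniformly Lipschitz. By dominated convergence in the integral form of \eqref{eq:F}, any uniform limit $\bar F$ along a sequence $p\to\infty$ solves
\begin{equation}\label{eq:Fbar}
\bar F'(y)=4\sqrt{\bar F(y)-y^2}\quad\text{on }[-1,1],\qquad \bar F(-1)=1+\kappa_j^2 .
\end{equation}
Every solution is increasing, so $\bar F-y^2\ge1$, and in this region the right-hand side is Lipschitz in $\bar F$. Hence \eqref{eq:Fbar} has only one solution, and $F\to\bar F$ uniformly by the Arzel\`a--Ascoli theorem.

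To find $\bar F$, let $D_j$ be the common value of the two sides of the recursion \eqref{kappa}, and consider
\begin{equation}\label{free}
\bar w(t)=D_j\,te^t,\qquad -\frac1{\kappa_j+1}\le t\le\frac1{\kappa_{j+1}-1}.
\end{equation}
This function solves $\bar w''-2\bar w'+\bar w=0$ and has $\bar w'>0$. By \eqref{kappa}, the pair $(\bar w,\bar w')$ goes from $(-1,\kappa_j)$ to $(1,\kappa_{j+1})$. Since $(\bar w^2+\bar w'^2)'=4\bar w'^2$, the quantity $\bar w^2+\bar w'^2$, seen as a function of $\bar w$, solves \eqref{eq:Fbar}. Thus $E(s_{j+1})=F(a_{j+1})\to\bar F(1)=1+\kappa_{j+1}^2$.
\end{proof}

\section{The Morse index of $u_p^m$}\label{sec:3}

Set
\[
g=|w|^q,\qquad f=\Big(2+\frac1q\Big)g^2=\frac p{\omega^2}\,r^{2+\alpha}|u|^{p-1}.
\]
By Lemma \ref{lem:bounds}, $0\le f\le Cg$. For $\lambda\ge0$ define
\[
\cL_\lambda\psi=-q^{-2}\psi''+(\lambda^2-f)\psi,\qquad
\cQ_\lambda(\varphi)=\int_{-\infty}^0\left(q^{-2}\varphi'^2+(\lambda^2-f)\varphi^2\right)ds .
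\]
A \emph{test function} is a Lipschitz function with compact support in $(-\infty,0)$. Let $N(\lambda)$ be the largest dimension of a space of test functions on which $\cQ_\lambda$ is negative definite. It is nonincreasing in $\lambda$.

\begin{lemma}\label{lem:fourier}
$\ind(u)=\sum_{k\in\Z}N(|k|/\omega)$.
\end{lemma}

\begin{proof}
Lipschitz functions with compact support in $B\setminus\{0\}$ are dense in $H^1_0(B)$ (see the Appendix), so the index can be computed among them. Expand such a function as $\phi=\sum_{k\in\Z}\varphi_k(s)e_k(\theta)$, where $(e_k)$ is the real orthonormal trigonometric basis, $-e_k''=k^2e_k$. By \eqref{change},
\[
Q_u(\phi)=q\omega\sum_{k\in\Z}\cQ_{|k|/\omega}(\varphi_k).
\]
Taking direct sums of negative subspaces gives the inequality $\ge$. For the converse we may assume that the sum in the statement is finite. Each form $\cQ_{|k|/\omega}$ is nonnegative on the orthogonal complement, with respect to that form, of a negative subspace of maximal dimension. Hence $Q_u\ge0$ under $\sum_kN(|k|/\omega)$ linear conditions.
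\end{proof}

It remains to compute $N$.

\begin{proposition}\label{prop:count}
Fix $\lambda\ge0$ and let $n(\lambda)=\#\{j\le m:\kappa_j>\lambda\}$. If $\lambda\notin\{\kappa_2,\dots,\kappa_m\}$, then $N(\lambda)=n(\lambda)$ for large $p$. Otherwise $n(\lambda)\le N(\lambda)\le n(\lambda)+1$ for large $p$.
\end{proposition}

We first check that this implies the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $k_0>\omega\kappa_m$, and take $p$ so large that Proposition \ref{prop:count} applies to $\lambda=k/\omega$ for $k=0,\dots,k_0$. By monotonicity $N(|k|/\omega)=0$ for $|k|\ge k_0$. Now
\[
\sum_{k\in\Z}n(|k|/\omega)=\sum_{j=1}^m\#\{k\in\Z:|k|<\omega\kappa_j\}=\sum_{j=1}^m\left(2\lceil\omega\kappa_j\rceil-1\right).
\]
The difference $N(|k|/\omega)-n(|k|/\omega)$ vanishes except for the $2R$ integers $k=\pm\omega\kappa_j$ with $j\ge2$, where it is $0$ or $1$. Lemma \ref{lem:fourier} concludes the proof.
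\end{proof}

\subsection{The comparison functions}

Differentiating \eqref{eq:w} and \eqref{eq:v} shows that
\begin{equation}\label{exact}
\cL_0\zeta_0=0\ \text{ for }\ \zeta_0=e^{-s}w',\qquad\quad \cL_1\zeta_1=0\ \text{ for }\ \zeta_1=e^{-qs}v' .
\end{equation}
The zeros of $\zeta_0$ are $s_1,\dots,s_m$, and those of $\zeta_1$ are $\tau_2,\dots,\tau_m$. They are simple, since both functions are nontrivial solutions of linear second order equations.

The third comparison function is $g$. It is of class $C^2$ because $q>2$, and $g=g'=0$ at each $z_j$, $j\geq1$.

\begin{lemma}\label{lem:key}
$\cL_0g=-\kappa_j^2g+o(1)$ uniformly on $I_j$, for $j=1,\dots,m$.
\end{lemma}

\begin{proof}
By \eqref{eq:w} and Lemma \ref{lem:bounds},
\begin{align*}
q^{-2}g''&=|w|^{q-2}\left(\left(1-\tfrac1q\right)w'^2+\tfrac1q\,ww''\right)\\
&=|w|^{q-2}\left(w'^2-|w|^{2q+2}\right)+O(1/q),
\end{align*}
while $fg=2|w|^{q-2}|w|^{2q+2}+O(1/q)$. The sum of the two is $|w|^{q-2}(E-w^2)+O(1/q)$, so
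\[
\cL_0g+\kappa_j^2g=|w|^{q-2}\left[(1+\kappa_j^2)w^2-E\right]+O(1/q).
\]
Both factors in the product are bounded. Fix $\delta\in(0,1)$. Where $|w|\le1-\delta$, the first factor tends to zero uniformly. At the other points of $I_j$, the second factor is at most $C\delta+o(1)$ in absolute value, by \eqref{lip} and Proposition \ref{prop:levels}. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

Consequently, for fixed $\lambda\geq0$ and $c>0$,
\begin{equation}\label{shift}
\cL_\lambda(g\pm c)=(\lambda^2-\kappa_j^2)\,g\mp cf\pm c\lambda^2+o(1)\qquad\text{uniformly on } I_j .
\end{equation}

\subsection{Counting the negative directions}

\begin{proof}[Proof of Proposition \ref{prop:count}]
\emph{Lower bound.} Let $0<\lambda<\kappa_j$. As $f\le Cg$, we can fix $c\in(0,1)$, independent of $p$, with $cf\le(\kappa_j^2-\lambda^2)g$. By \eqref{shift}, for large $p$,
\[
\cL_\lambda(g-c)\le-c\lambda^2+o(1)<0\qquad\text{on } I_j .
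\]
Let $\varphi_j$ be the positive part of $g-c$ on $I_j$, extended by zero. It is a test function, and it is nonzero because Proposition \ref{prop:levels} gives
\[
g(s_j)^2=\tfrac{q+1}q\left(E(s_j)/a_j^2-1\right)\to\kappa_j^2\ge1 .
\]
Integration by parts yields $\cQ_\lambda(\varphi_j)=\int\varphi_j\,\cL_\lambda(g-c)\,ds<0$. The $\varphi_j$ have disjoint supports, so $N(\lambda)\ge n(\lambda)$ for $\lambda>0$. Also $N(0)\ge N(1/2)\ge m=n(0)$.

\emph{Upper bound.} We use Picone's identity, valid where $\psi\ne0$:
\[
q^{-2}\varphi'^2+(\lambda^2-f)\varphi^2=q^{-2}\Big(\varphi'-\frac{\psi'}\psi\varphi\Big)^2+\frac{\cL_\lambda\psi}\psi\,\varphi^2+q^{-2}\Big(\frac{\psi'}\psi\varphi^2\Big)' .
\]
Suppose that $\psi\,\cL_\lambda\psi\ge0$ on $[t_1,t_2]$, that the zeros of $\psi$ there are interior and simple, and that the test function $\varphi$ vanishes at them. Then $\varphi^2\psi'/\psi$ tends to zero at those points, and
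\begin{equation}\label{picone}
\int_{t_1}^{t_2}\left(q^{-2}\varphi'^2+(\lambda^2-f)\varphi^2\right)ds\ge q^{-2}\Big[\frac{\psi'}\psi\varphi^2\Big]_{t_1}^{t_2} .
\end{equation}
We may let $t_1\to-\infty$, since $\varphi$ has compact support. Note also that $N(\lambda)\le d$ as soon as $\cQ_\lambda\ge0$ on the test functions vanishing at $d$ given points. Applying \eqref{picone} on $(-\infty,0]$ to the two functions in \eqref{exact}, we get
\begin{equation}\label{up1}
N(0)\le m,\qquad N(1)\le m-1 .
\end{equation}

Next let $1\le j\le m$ and $\lambda>\kappa_j$. We claim that for large $p$
\begin{equation}\label{up2}
N(\lambda)\le m-j .
\end{equation}
Let $\varphi$ be a test function vanishing at $\tau_{j+1},\dots,\tau_m$. Fix $c>0$, independent of $p$ and $\varphi$, with $cf\le(\lambda^2-\kappa_j^2)g$. Using \eqref{shift} on $I_1,\dots,I_j$, and $\kappa_i\le\kappa_j$ for $i\le j$, we find for large $p$
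\[
\cL_\lambda(g+c)\ge c\lambda^2+o(1)>0\qquad\text{on }(-\infty,z_j].
\]
On this half-line we apply \eqref{picone} with $\psi=g+c$. The right-hand side is zero because $g'(z_j)=0$. If $j<m$, on $[z_j,0]$ we apply \eqref{picone} with $\psi=\zeta_1$, for which $\psi\,\cL_\lambda\psi=(\lambda^2-1)\psi^2\ge0$. Since $v''(z_j)=0$, we have $\zeta_1'/\zeta_1=-q$ at $z_j$, so the right-hand side is $\varphi(z_j)^2/q\ge0$. Hence $\cQ_\lambda(\varphi)\ge0$, which proves \eqref{up2}.

By \eqref{up1} and monotonicity, $N(\lambda)\le n(\lambda)$ for $0\le\lambda\le1$. By \eqref{up2}, the same holds for any $\lambda>1$ different from $\kappa_2,\dots,\kappa_m$. Finally, for $2\le j\le m$, choose $\lambda\in(\kappa_{j-1},\kappa_j)$ to get $N(\kappa_j)\le N(\lambda)\le m-j+1=n(\kappa_j)+1$.
\end{proof}

\begin{remark}
Restricting the sum in Lemma \ref{lem:fourier} to the multiples of an integer $h\ge1$ gives the Morse index in the space of functions invariant under the rotation by $2\pi/h$. This is the information on radial solutions from which \cite[Section 4]{AG1} derives multiplicity results. We have nothing to add to that derivation.
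\end{remark}

\section{The asymptotic profile}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{profile}]
\emph{The critical radii.} The first limit in \eqref{limits} is trivial for $j=1$. For $j\ge2$, the radius $\sigma_j$ corresponds to $s=\tau_j$, where $w'=w$. Therefore
\[
E(\tau_j)=w(\tau_j)^2\Big(2+\frac q{q+1}\,g(\tau_j)^2\Big).
\]
By Step 2 in the proof of Proposition \ref{prop:levels}, $E(\tau_j)\ge E(z_{j-1})\to D_{j-1}^2>4$. So $1\le|w(\tau_j)|\le a_j$ for large $p$, and $|w(\tau_j)|\to1$. Now \eqref{lip} gives $E(\tau_j)\to1+\kappa_j^2$, that is $g(\tau_j)^2\to\kappa_j^2-1$. Since $(\sigma_j/\rho_j)^{2\omega}=\omega^2f(\tau_j)$, the first limit in \eqref{limits} follows.

\emph{The extremal values.} At $s_j$ we have $v'=-v$. The concave function $|v|$ lies below its tangent, so
\[
|w(s_j+t)|\le a_j(1-t)e^t\qquad\text{whenever } s_j+t\in I_j .
\]
The function $(1-t)e^t$ increases to $1$ at $t=0$ and then decreases. Hence, for large $p$, the points of $I_j$ where $|w|\ge1-\delta$ lie within a distance $\eta(\delta)$ of $s_j$, where $\eta(\delta)\to0$ as $\delta\to0$. In particular $\tau_j-s_j\to0$ for all $j\ge1$, because $|w(\tau_j)|\to1$.

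On the part of $[s_j,s_{j+1}]$ where $|w|\le1-\delta$, the speed $|w'|$, as a function of $w$, converges uniformly to the positive speed of the motion \eqref{free}. The travel time $\int dw/w'$ then converges too. The same argument, including Step 2, applies to $[s_m,0]$, where the motion \eqref{free} is stopped at $t=0$. Letting $\delta\to0$ we obtain
\[
s_{j+1}-s_j\to\frac1{\kappa_j+1}+\frac1{\kappa_{j+1}-1},\qquad -s_m\to\frac1{\kappa_m+1}.
\]
Now $b\to1$, $b\mu_1=e^{-\tau_1}$, and $b\mu_j=e^{-\tau_j}|w(\tau_j)|$ for $j\ge2$. Thus $\log\mu_j+s_j\to0$, which is the second limit in \eqref{limits}.

\emph{The bubbles.} The radial function $\widetilde u_j$ solves
\[
-\Delta U=|x|^\alpha\,|1+U/p|^{p-1}(1+U/p),
\]
with zero Cauchy data at the radius $\sigma_j/\rho_j$. The nonlinearity tends to $e^U$ in $C^1_{\rm loc}(\R)$. A direct computation shows that $Z_j$ solves $-\Delta Z_j=|x|^\alpha e^{Z_j}$ for $x\neq0$, with zero Cauchy data at the limit radius given by \eqref{limits}. By continuous dependence, the solutions of these Cauchy problems converge to $Z_j$ in $C^1$ on compact subintervals of $(0,\infty)$. For $j=1$ the same holds on compact subintervals of $[0,\infty)$, by the integral form of the equation. Since $\widetilde u_j=-p$ at the rescaled nodal radii, every such interval eventually lies inside the rescaled $j$-th nodal zone. Hence $r_j/\rho_j\to\infty$, and $r_{j-1}/\rho_j\to0$ for $j\ge2$. Finally $\rho_j\to0$ because $r_j\le1$.
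\end{proof}

For $m=1$ the second limit in \eqref{limits} gives $\mu_1\to\sqrt e$. For $m=2$ it gives $\mu_2\to e^{1/(\kappa+1)}\approx1.17$ and $\mu_1\to\frac{\sqrt e}{\bar t}\,e^{1/(\kappa+1)}\approx2.46$. These are the values found in \cite{AdG,GGP} and stated in \cite[Theorems 1.1 and 1.2]{AG1}. Our limit $(\omega\ell)^{1/\omega}$ for $\sigma_2/\rho_2$ agrees with \cite[Remark 2.1]{AG1}; in Theorem 1.2 of the arXiv version the factor $\omega$ is printed inverted.

\section{Appendix}

We recall the standard proof of the density property used in Lemma \ref{lem:fourier}. For $0<\varepsilon<1$ let $\chi_\varepsilon$ be the radial function equal to $0$ for $r\le\varepsilon^2$, to $\log(r/\varepsilon^2)/|\log\varepsilon|$ for $\varepsilon^2\le r\le\varepsilon$, and to $1$ for $r\ge\varepsilon$. Then $\int_B|\nabla\chi_\varepsilon|^2dx=2\pi/|\log\varepsilon|$, which tends to zero with $\varepsilon$. Hence $\chi_\varepsilon\phi\to\phi$ in $H^1_0(B)$ for every $\phi\in C^\infty_0(B)$, and each $\chi_\varepsilon\phi$ is Lipschitz with compact support in $B\setminus\{0\}$. Since $Q_u$ is continuous on $H^1_0(B)$, a small perturbation of a basis of a finite dimensional negative subspace spans a negative subspace of the same dimension. So the Morse index is the same on any dense subspace.

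\end{document}
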